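\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{keylemma}{Lemma \ref{model}}
\numberwithin{equation}{subsection}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {3ex plus 1ex minus .2ex}{-0.5em}{\normalfont\normalsize\slshape}}
\makeatother

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rk}{rk}

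\title{A Short Proof of Walter's Theorem on the\\
Weak Harder-Narasimhan Filtration on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Walter showed that a coarse form of the Harder-Narasimhan
filtration of the cokernel of a general matrix of forms on $\PP^2$ can be
read off from its Hilbert function. We give a short and self-contained proof
of his theorem. The test sheaves that it requires are produced by one
induction, using basic double links, and the comparison with the
Harder-Narasimhan filtration comes down to the signs of two Euler
characteristics.
\end{abstract}

\refstepcounter{subsection}
Let $\cE$ be a sheaf on the projective plane over an algebraically closed
field, with a resolution
\begin{equation}\label{pres}
0\to\bigoplus_k\cO(-k)^{b(k)}\xrightarrow{\ \phi\ }
\bigoplus_k\cO(-k)^{a(k)}\to\cE\to0
\end{equation}
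in which $\phi$ is general. How much of its Harder-Narasimhan filtration is
visible in the numbers $a(k)$ and $b(k)$? The obvious subsheaves to try are
the images $\cE_{\le m}$ of the maps $H^0(\cE(m))\otimes\cO(-m)\to\cE$.
Walter \cite{W} found a rule for selecting values of $m$ for which these
subsheaves, taken modulo torsion, belong to the Harder-Narasimhan filtration,
and for which the successive quotients split as evenly as possible on a
general line. Our aim is a simpler proof of this result.

The rule depends only on $c=a-b$. Put
\[
r(m)=\sum_{k\le m}c(k),\qquad h(m)=\sum_{k\le m}r(k).
\]
We call a function $c\colon\ZZ\to\ZZ$ of finite support \emph{admissible} if
$r\ge0$. For each $m$ there is a linear function
\begin{equation}\label{H}
H_m(n)=\sum_{k\le m}(n-k+1)\,c(k)=h(m)+(n-m)\,r(m).
\end{equation}
Both $H_m$ and $r(m)$ are independent of $m$ for $m\gg0$. This defines
$H_\infty$ and the \emph{rank} $r(\infty)$ of $c$. Now let
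\[
\tilde h(n)=\max_{n\le m\le\infty}H_m(n),
\]
and let $t(n)\in\ZZ\cup\{\infty\}$ be the largest $m$ at which the maximum is
attained. By Lemma \ref{t} below, the values of $t$ for an admissible $c$
form a finite list $\tau_0<\dots<\tau_{s+1}=\infty$, where $s\ge-1$. Put
$\tau_{-1}=-\infty$, and for $1\le i\le s+1$ put
\[
\nu_i=\min\{n\mid t(n)=\tau_i\},\quad
\rho_i=r(\tau_i)-r(\tau_{i-1}),\quad
\beta_i=H_{\tau_i}(\nu_i)-H_{\tau_{i-1}}(\nu_i).
\]
With the conventions $\cE_{\le-\infty}=0$ and $\cE_{\le\infty}=\cE$, the
subsheaves $\cE_{\le\tau_i}$ make up the \emph{weak Harder-Narasimhan
filtration}. We write $\gr_i=\cE_{\le\tau_i}/\cE_{\le\tau_{i-1}}$ for
$0\le i\le s+1$. Semistability and Harder-Narasimhan filtrations are always
meant in the sense of Gieseker and Maruyama.

\begin{theorem}[Walter]\label{main}
Suppose that $a,b\colon\ZZ\to\ZZ_{\ge0}$ have finite support and that $a-b$
is admissible. Then a general $\phi$ in \eqref{pres} is injective, and the
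following statements hold for its cokernel $\cE$.

\textup{(i)} For every $i$ there is an exact sequence
\[
0\to\bigoplus_{\tau_{i-1}<k\le\tau_i}\cO(-k)^{b(k)}\to
\bigoplus_{\tau_{i-1}<k\le\tau_i}\cO(-k)^{a(k)}\to\gr_i\to0.
\]

\textup{(ii)} The torsion of $\cE$ is exactly $\gr_0$.

\textup{(iii)} Let $L$ be a general line. Each $\gr_i$ with $i\ge1$ is
torsion-free, with
\[
\gr_i|_L\cong\cO_L(-\nu_i)^{\beta_i}\oplus\cO_L(-\nu_i-1)^{\rho_i-\beta_i}.
\]
The $\nu_i$ increase strictly, and $\cE|_L\cong\bigoplus_{i=0}^{s+1}\gr_i|_L$.

\textup{(iv)} $\Hom(\gr_i,\gr_j(-1))=0$ whenever $0\le i\le j\le s+1$.

\textup{(v)} Every $\cE_{\le\tau_i}/\gr_0$ with $i\ge0$ is a term of the
Harder-Narasimhan filtration of $\cE/\gr_0$. For $i\ge1$, the factors of that
filtration which make up $\gr_i$ have slopes in $[-\nu_i-1,-\nu_i]$, and they
include every factor with slope in the interior of this interval.
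\end{theorem}

The only earlier proof we know of is the one in \cite{W}. It writes the
Hilbert function of each $\gr_i$ of positive rank as an explicit sum of
functions of rank one, verifies that these are Hilbert functions, and orders
them by degree and second Chern class \cite[Lemmas 1.6 and 1.7]{W}. It then
realizes them by ideal sheaves, using Chang's filtered Bertini theorem
\cite{C}, and checks the theorem on the direct sum.

We keep Walter's idea of specializing to a direct sum of twisted ideal sheaves
of disjoint subschemes, and his way of computing homomorphisms between them.
Two changes shorten the argument. First, the direct sum is built one step at a
time, by always raising the degree of a summand of smallest degree. We never
need to know the Hilbert functions of the summands, and no Bertini theorem is
involved. Second, (v) is deduced from (i) and (iii) on $\cE$ itself, without
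specializing, so that the summands never have to be ordered.

Section 1 contains the numerical preliminaries. Its first two lemmas are parts
of \cite[Lemmas 1.2 and 1.4]{W}, which we prove again. Section 2 deals with
sheaves, and its main point is the following statement. The terms in it are
defined in paragraph \ref{types}.

\begin{keylemma}
Every admissible $c$ is the type of an elementary sheaf $\cF$ such that
$h^0(\cF|_L(n))\le\tilde h(n)$ for a general line $L$ and all $n$.
\end{keylemma}

The operation that raises a degree is the basic double link of Lazarsfeld and
Rao \cite{LR}. Iterating it is a familiar way to construct finite subschemes
of $\PP^2$ with a given Hilbert function; see for instance \cite{GMS}. Related
to (iii) is the work of Lin and Lysek \cite{LL}, who determine which triples
of vector bundles on $\PP^1$ fit into a short exact sequence and express the
answer by a balancing procedure. None of the results of these papers is
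assumed here. The uses of the snake lemma for (i) and of $\Ext^1$ on a line
for (iii) follow \cite{W}.

\section{Cutting and Reducing Admissible Functions}

Throughout this section $c$ is admissible. When several such functions are in
play, we write $H^c_m$ and $\tilde h^c$ for the objects attached to $c$.

\begin{lemma}\label{t}
\textup{(i)} We have $t(n)>n$, and $r(m)>r(t(n))$ for all $m>t(n)$.

\textup{(ii)} The function $t$ is nondecreasing and has finite image. Its
largest value is $\infty$, and its smallest value $\tau_0$ satisfies
$r(\tau_0)=0$.
\end{lemma}

\begin{proof}
(i) Put $\tau=t(n)$. Since $H_{n+1}(n)=H_n(n)$, we have $\tau>n$. Suppose that
$r(m)\le r(\tau)$ for some $m>\tau$, and take the least such $m$. Then
$r(k)\ge r(m)$ for $\tau\le k\le m$, so
\[
H_m(n)-H_\tau(n)=(\tau-n)\bigl(r(\tau)-r(m)\bigr)
+\sum_{\tau<k\le m}\bigl(r(k)-r(m)\bigr)\ge0 .
\]
This contradicts the choice of $\tau$.

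(ii) For $m>\tau=t(n)$, part (i) gives
\[
H_m(n-1)=H_m(n)-r(m)<H_\tau(n)-r(\tau)=H_\tau(n-1).
\]
Hence $t(n-1)\le t(n)$. A finite value $\tau$ of $t$ has $c(\tau+1)>0$ by (i),
so the image is finite. It contains $\infty$ because $t(n)>n$. For $n\ll0$ we
have $H_{\tau_0}(n)\ge H_n(n)=0$, so the slope $r(\tau_0)$ of $H_{\tau_0}$
cannot be positive.
\end{proof}

It follows that $\nu_1<\dots<\nu_{s+1}$ are integers, and that for $i\ge1$
\begin{equation}\label{nu}
t(\nu_i-1)=\tau_{i-1},\qquad t(\nu_i)=\tau_i,\qquad \nu_i\le\tau_{i-1}.
\end{equation}
Let $c_i(k)$ be $c(k)$ if $\tau_{i-1}<k\le\tau_i$, and $0$ otherwise.

\begin{lemma}\label{cut}
Each $c_i$ is admissible, and $c_0$ has rank $0$. For $i\ge1$ the rank of
$c_i$ is $\rho_i>0$, and
\[
\tilde h^{c_i}(\nu_i-1)=0,\qquad
\tilde h^{c_i}(\nu_i)=H^{c_i}_\infty(\nu_i)=\beta_i .
\]
\end{lemma}

\begin{proof}
The claims about admissibility and rank follow at once from Lemma \ref{t}. For
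$i\ge1$ and $n\le\tau_{i-1}$, the sum in \eqref{H} shows that
\[
\tilde h^{c_i}(n)=\max_{\tau_{i-1}\le m\le\tau_i}
\bigl(H_m(n)-H_{\tau_{i-1}}(n)\bigr).
\]
By \eqref{nu}, the maximum is attained at $m=\tau_{i-1}$ when $n=\nu_i-1$, and
at $m=\tau_i$ when $n=\nu_i$.
\end{proof}

\subsection{Reduction.}\label{red}
Let $\delta_k$ be the characteristic function of $\{k\}$. Suppose that
$c\ne0$, and let $m$ be the largest integer with $c(m)\neq0$. The
\emph{reduction} of $c$ is
\[
c'=\begin{cases}
c-\delta_m&\text{if }c(m)>0,\\
c-\delta_{m-1}+\delta_m&\text{if }c(m)<0.
\end{cases}
\]

\begin{lemma}\label{reduce}
The function $c'$ is admissible, and $\tilde h^{c'}(n)\le\tilde h^c(n)$ for
$n<m$. Finitely many reductions lead from $c$ to $0$.
\end{lemma}

\begin{proof}
Let $n<m$, and write $H'_k=H^{c'}_k$. If $c(m)>0$, the reduction lowers $r$ by
one at each $k\ge m$, where $r(k)>r(m-1)\ge0$. We have $H'_k=H_k$ for $k<m$.
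Since $c'(m)\ge0$, for $k\ge m$ we have
\[
H'_k(n)=H_{m-1}(n)+(n-m+1)\,c'(m)\le H_{m-1}(n).
\]
If $c(m)<0$, the reduction lowers $r$ by one at $m-1$ only, where
$r(m-1)>r(m)\ge0$. We have $H'_k=H_k$ for $k<m-1$ and $H'_k=H_k-1$ for
$k\ge m$. Since $c'(m)\le0$, the remaining term is
\[
H'_{m-1}(n)=H'_m(n)-(n-m+1)\,c'(m)\le H'_m(n)<H_m(n).
\]
This proves the first sentence. All successive reductions vanish beyond the
original $m$, so each of them lowers the nonnegative integer $h(m)$, and the
process stops.
\end{proof}

\section{Sheaves of a Given Type on $\PP^2$}

We now reverse the reductions of paragraph \ref{red} at the level of sheaves.
Applied to the $c_i$, this gives models for the graded pieces $\gr_i$.

\subsection{Types and Elementary Sheaves.}\label{types}
A sheaf $\cF$ has \emph{type} $c$ if it has a resolution of the form
\eqref{pres} for some $a$ and $b$ with $a-b=c$. Its rank is then that of $c$.
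Line bundles on $\PP^2$ have no $H^1$, and the resolution stays exact on a
general line $L$. Therefore
\begin{equation}\label{coh}
h^0(\cF(n))=\sum_kc(k)\,h^0(\cO(n-k)),\qquad
\chi(\cF|_L(n))=H^c_\infty(n).
\end{equation}
A sheaf is \emph{elementary} if it is a finite direct sum of line bundles on
distinct lines and of twisted ideal sheaves $\cI_Z(e)$ of pairwise disjoint
finite subschemes $Z$. The $Z$ may be empty or nonreduced.

\begin{lemma}\label{model}
Every admissible $c$ is the type of an elementary sheaf $\cF$ such that
$h^0(\cF|_L(n))\le\tilde h(n)$ for a general line $L$ and all $n$.
\end{lemma}

\begin{proof}
We use induction on the number of reductions from $c$ to $0$, and we show in
addition that $\cF(m)$ is globally generated whenever $c$ vanishes beyond $m$.
For $c=0$ take $\cF=0$. Otherwise let $m$ and $c'$ be as in paragraph
\ref{red}, and let $\cF'$ be the sheaf already constructed for $c'$, so that
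$\cF'(m)$ is globally generated.

(a) If $c(m)>0$, put $\cF=\cF'\oplus\cO(-m)$.

(b) If $c(m)<0$ and $\cF'$ has rank $0$, put $\cF=\cF'\oplus\cO_\ell(1-m)$ for
a general line $\ell$.

(c) If $c(m)<0$ and $\cF'$ has positive rank, take a summand $\cI_Z(e)$ of
$\cF'$ \emph{with $e$ as small as possible}. Choose a nonzero form
$g\in H^0(\cI_Z(e+m))$ and then a general linear form $\ell$. The ideal
$\cI_W=\ell\,\cI_Z+(g)$ defines a finite subscheme supported on
$Z\cup\{\ell=g=0\}$, so $W$ misses the subschemes of the other summands. Let
$\cF$ be the result of replacing $\cI_Z(e)$ by $\cI_W(e+1)$ in $\cF'$. As
$\ell$ and $g$ are coprime, the sequence
\[
0\to\cO(-m)\xrightarrow{(g,\,-\ell)}\cI_Z(e)\oplus\cO(1-m)
\xrightarrow{(\ell,\,g)}\cI_W(e+1)\to0
\]
is exact. Lifting $g$ to the middle term of the resolution of $\cF'$, we
obtain a resolution of $\cF$ with one more generator, of degree $m-1$, and one
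more relation, of degree $m$.

In all three cases $\cF$ is elementary of type $c$, and $\cF(m)$ is globally
generated. Now fix $n$. If $H^1(\cF|_L(n))=0$, then \eqref{coh} gives
\[
h^0(\cF|_L(n))=H^c_\infty(n)\le\tilde h^c(n).
\]
If not, $\cF$ has a summand $\cI_Y(d)$ with $d+n\le-2$. This excludes case
(b). It also forces $n<m$, because $d+m\ge0$ by global generation. In case (a)
the new summand $\cO_L(n-m)$ of $\cF|_L(n)$ has no sections. In case (c) we
have $e\le d$ by the choice of $e$, so neither $\cO_L(e+n)$ nor its
replacement $\cO_L(e+n+1)$ has sections. Hence, by Lemma \ref{reduce},
\[
h^0(\cF|_L(n))=h^0(\cF'|_L(n))\le\tilde h^{c'}(n)\le\tilde h^c(n).\qedhere
\]
\end{proof}

\subsection{The Diagonal Blocks.}
We return to the functions $a$ and $b$ of Theorem \ref{main}, and put
\[
\cA_i=\bigoplus_{\tau_{i-1}<k\le\tau_i}\cO(-k)^{a(k)},\qquad
\cB_i=\bigoplus_{\tau_{i-1}<k\le\tau_i}\cO(-k)^{b(k)}.
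\]
Since $\Hom(\cB_i,\cA_j)=0$ for $i<j$, the matrix $\phi$ is block triangular.
If it is general, so are its diagonal blocks $\phi_i\colon\cB_i\to\cA_i$.

\begin{lemma}\label{block}
A general $\phi_i$ is injective, and its cokernel $\cG$ satisfies
$\Hom(\cG,\cG(-1))=0$. If $i\ge1$, then $\cG$ is torsion-free and restricts to
$\cO_L(-\nu_i)^{\beta_i}\oplus\cO_L(-\nu_i-1)^{\rho_i-\beta_i}$ on a general
line $L$.
\end{lemma}

\begin{proof}
We first examine the sheaf $\cF$ that Lemma \ref{model} attaches to $c_i$. For
$i=0$ it has rank $0$, so it is a sum of line bundles on distinct lines, and
$\Hom(\cF,\cF(-1))=0$.

Let $i\ge1$, write $\nu=\nu_i$, and fix a general line $L$. Lemma \ref{cut}
and \eqref{coh} give $h^0(\cF|_L(\nu-1))\le0$ and
$h^0(\cF|_L(\nu))\le\chi(\cF|_L(\nu))$. In other words,
\begin{equation}\label{van}
H^0(\cF|_L(\nu-1))=H^1(\cF|_L(\nu))=0.
\end{equation}
So every summand of $\cF$ has the form $\cI_Z(-\nu-1)$ or $\cI_W(-\nu)$. Maps
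between twisted ideal sheaves of finite subschemes are multiplications by
forms. A nonzero component of a map $\cF\to\cF(-1)$ must therefore be a
constant, sending a summand $\cI_Z(-\nu-1)$ into the twist $\cI_W(-\nu-1)$ of
a summand $\cI_W(-\nu)$. Then $W\subset Z$, so $W$ is empty by disjointness,
and $H^0(\cF(\nu))\ne0$. This contradicts \eqref{coh}, since $c_i(k)=0$ for
$k\le\nu$ by \eqref{nu}. Thus $\Hom(\cF,\cF(-1))=0$ here too.

It remains to pass from $\cF$ to a general cokernel. Call a map
$\psi\colon\cB\to\cA$ between sums of line bundles \emph{good} if it is
injective, if $\cG=\cok\psi$ has $\Hom(\cG,\cG(-1))=0$, and if, when $i\ge1$,
the sheaf $\cG$ is locally free along $L$ and satisfies \eqref{van}. The good
maps form an open subset of $\Hom(\cB,\cA)$. Indeed, injectivity is open, as
is injectivity on all fibres over $L$, and \eqref{van} is then open by
semicontinuity. Moreover $\Hom(\cG,\cG(-1))$ is the kernel of
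$\Hom(\cA,\cG(-1))\to\Hom(\cB,\cG(-1))$, which by \eqref{coh} is a map of
vector bundles over the set of injective $\psi$.

We have shown that the resolution $\psi\colon\cB\to\cA$ of $\cF$ is good. As
its type is $c_i$, there is an isomorphism
$\cB_i\oplus\cA\cong\cA_i\oplus\cB$. Hence $\mathrm{id}_{\cB_i}\oplus\psi$
gives a good map $\cB_i\oplus\cB\to\cA_i\oplus\cB$. A general map between
these two bundles is then good, and its component $\cB\to\cB$ is invertible.
Row and column operations turn it into $\phi_i\oplus\mathrm{id}_{\cB}$ for
some good $\phi_i\colon\cB_i\to\cA_i$. So the general $\phi_i$ is good.

Finally, let $i\ge1$ and let $\cG$ be the cokernel of a good $\phi_i$. Its
torsion is supported away from $L$, so has finite length, and it vanishes
because $H^0(\cG(n))=0$ for $n\ll0$. By semicontinuity $\cG$ satisfies
\eqref{van} on a general line. Its restriction to that line has rank $\rho_i$
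and $\chi(\cG|_L(\nu))=\beta_i$, so it splits as stated.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Let $\phi$ be any map whose diagonal blocks satisfy the conclusions of Lemma
\ref{block}. It is injective because they are.

(i) Let $\cC_i$ be the cokernel of
$\bigoplus_{j\le i}\cB_j\to\bigoplus_{j\le i}\cA_j$. The snake lemma gives
exact sequences
\[
0\to\cC_{i-1}\to\cC_i\to\cok\phi_i\to0 .
\]
Thus $\cC_i$ is a subsheaf of $\cC_{s+1}=\cE$, namely the image of
$\bigoplus_{j\le i}\cA_j$. For $i\le s$ the bundle
$\bigoplus_{j\le i}\cA_j(\tau_i)$ is globally generated. Its sections map onto
$H^0(\cE(\tau_i))$, since the other $\cA_j(\tau_i)$ have none. Hence
$\cC_i=\cE_{\le\tau_i}$ and $\gr_i=\cok\phi_i$ for all $i$.

(ii) The sheaf $\gr_0$ has rank $0$, and $\cE/\gr_0$ is an iterated extension
of torsion-free sheaves.

(iii) Only the decomposition of $\cE|_L$ is left to prove. The filtration
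restricts on a general line to a filtration with quotients $\gr_i|_L$, and
this splits because
\[
\Ext^1_L(\gr_j|_L,\gr_i|_L)=H^1\bigl((\gr_j|_L)^\vee\otimes\gr_i|_L\bigr)=0
\qquad(i<j).
\]
Indeed, the tensor product has finite support if $i=0$. Otherwise it is a sum
of line bundles of degree at least $\nu_j-\nu_i-1\ge0$.

(iv) The case $i=j$ is in Lemma \ref{block}. If $i<j$, the target $\gr_j(-1)$
is torsion-free, so it suffices to see that a map to it from $\gr_i$ vanishes
at a general point. This is clear for $i=0$. For $i\ge1$ the map vanishes on a
general line by (iii), since $-\nu_i-1>-\nu_j-1$.

(v) For $i\ge1$, the first Harder-Narasimhan factor of $\gr_i$ is a subsheaf
and the last is a torsion-free quotient. Restricting them to a general line,
we see from (iii) that all factors of $\gr_i$ have slopes in
$[-\nu_i-1,-\nu_i]$. The interior of this interval meets none of the other
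such intervals. So we need only show that the Harder-Narasimhan filtrations of
the $\gr_i$, placed end to end, form that of $\cE/\gr_0$.

Let $1\le i\le s$. Let $\cQ=\gr_i/\cK$ be the last factor of $\gr_i$, and let
$\cS\subset\gr_{i+1}$ be the first factor of $\gr_{i+1}$. We must prove that
$P_\cQ(n)>P_\cS(n)$ for $n\gg0$, where
\[
P_\cG(n)=\chi(\cG(n))/\rk\cG
=\tfrac12n^2+\bigl(\mu(\cG)+\tfrac32\bigr)n+\text{constant}.
\]
We know that $\mu(\cQ)\ge-\nu_i-1\ge-\nu_{i+1}\ge\mu(\cS)$, so we may assume
that both slopes equal $-\nu_{i+1}$. Then $P_\cQ-P_\cS$ is a constant, which
we evaluate at $\tau=\tau_i$.

A semistable sheaf $\cG$ of slope at least $-\tau$ has no nonzero map to
$\cO(-\tau-3)$, so $H^2(\cG(\tau))=0$ by Serre duality. Since
$\nu_{i+1}\le\tau$ by \eqref{nu}, this applies to $\cS$ and to every factor of
$\gr_i$. Hence
\[
H^2(\cS(\tau))=H^2(\cK(\tau))=0 .
\]
By (i), $\gr_i(\tau)$ is globally generated and has no $H^1$. Its quotient
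$\cQ(\tau)$ therefore has the same two properties, and so
$\chi(\cQ(\tau))>0$. By (i) again, $\gr_{i+1}(\tau)$ has no sections. Neither
has $\cS(\tau)$, and so $\chi(\cS(\tau))\le0$. Thus
$P_\cQ(\tau)>0\ge P_\cS(\tau)$. \qed

\end{document}
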